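\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim}{Claim}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}

\title{Close Pairs and the Symmetric Elekes--R\'onyai Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $0$, and let $P\in K[x,y]$ depend on both variables. We show that $|P(A,A)|\geq \alpha|A|^{29/22-\eps}$ for all finite $A\subseteq K$, with $\alpha=\alpha(\deg P,\eps)>0$, unless
\[
P=f(\gamma u(x)+\delta u(y))\quad\text{or}\quad P=f(u(x)^ku(y)^l).
\]
This improves the exponent $5/4$ of Jing, Roy, and Tran. It is new even for $x+y^2$ and $x(y+1)$ over $\RR$, where the previous exponent was $75/58$. We also improve the corresponding theorem for two polynomials. The proofs apply an incidence bound to pairs of nearby points.
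\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $P(x,y)\in K[x,y]\setminus(K[x]\cup K[y])$. For finite $A\subseteq K$, write $P(A,A)=\{P(a,b):a,b\in A\}$. We call $P$ {\bf symmetrically additive} or {\bf symmetrically multiplicative} over $K$ if, respectively,
\[
P(x,y)=f(\gamma u(x)+\delta u(y))\quad\text{or}\quad P(x,y)=f(u(x)^ku(y)^l),
\]
where $f,u\in K[t]$ are nonconstant, $\gamma,\delta\in K$ are nonzero, and $k,l$ are positive integers. Answering a question of de Zeeuw~\cite{dZ}, Jing, Roy, and Tran~\cite[Theorem 1.1]{JRT} proved that over $\RR$ and $\CC$ these are exactly the polynomials for which $|P(A,A)|$ can be as small as $|A|^{1+o(1)}$. They showed that all others satisfy $|P(A,A)|\geq\alpha|A|^{5/4}$. Our first theorem raises this exponent to nearly $29/22=1.3181\ldots$

\begin{theorem}\label{thm:one}
Let $K$ be a field of characteristic $0$, let $P\in K[x,y]\setminus(K[x]\cup K[y])$, and let $\eps>0$. There is $\alpha=\alpha(\deg P,\eps)>0$ such that at least one of the following holds:
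\begin{enumerate}[{\rm (i)}]
\item $|P(A,A)|\geq\alpha|A|^{29/22-\eps}$ for all finite $A\subseteq K$.
\item $P$ is symmetrically additive over $K$.
\item $P$ is symmetrically multiplicative over $K$.
\end{enumerate}
\end{theorem}

For $K=\RR$ or $\CC$ and small $\eps$, the three cases are mutually exclusive by~\cite{JRT}. In cases (ii) and (iii), the quotient $P_x/P_y$ is constant on the diagonal $x=y$. So case (i) applies to $x(y+1)$, and to $x+g(y)$ whenever $\deg g\geq2$.

Polynomials like these two are the difficult ones. If $P$ is neither of the form $f(u(x)+v(y))$ nor of the form $f(u(x)v(y))$, the Elekes--R\'onyai theorem~\cite{ER} applies. It holds with exponent $4/3$ by Raz, Sharir, and Solymosi~\cite{RSS}, and over $\RR$ with exponent $3/2$ by Solymosi and Zahl~\cite{SZ}. For the remaining polynomials over $\RR$, one can use lower bounds for the sumset of a set and its image under a convex function. Up to logarithms, the exponent there was $5/4$ in the work of Elekes, Nathanson, and Ruzsa~\cite{ENR}, then $24/19$ in that of Li and Roche-Newton~\cite{LRN}, and $49/38$ in that of Stevens and Warren~\cite{SW}. Most recently Zhi~\cite{Zhi} obtained $75/58=1.2931\ldots$, including for $|A(A+1)|$; see~\cite{JS} for a slight sharpening of the third-moment estimate behind this bound. Theorem~\ref{thm:one} improves on these bounds for polynomials, and is not restricted to real sets. In the other direction, a construction of Pohoata~\cite{Poh} shows that the exponent in (i) cannot be taken arbitrarily close to $2$. A version of the classification in more variables is due to Sun~\cite{Sun}.

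Our second theorem concerns two polynomials. We say that $P$ and $Q$ form a {\bf sum-product pair} if, over $\CC$ and in some order, they can be written as $f(\gamma w(x)^j+\delta w(y)^j)$ and $g(w(x)^kw(y)^l)$ with the same polynomial $w$ and positive integers $j,k,l$.

\begin{theorem}\label{thm:two}
Let $K$ be $\RR$ or $\CC$, let $P,Q\in K[x,y]\setminus(K[x]\cup K[y])$, and let $\eps>0$. Put $r=22/17$ if $P$ and $Q$ form a sum-product pair, and $r=29/22$ otherwise. There is $\alpha=\alpha(\deg P,\deg Q,\eps)>0$ such that at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $\max\{|P(A,A)|,|Q(A,A)|\}\geq\alpha|A|^{r-\eps}$ for all finite $A\subseteq K$.
\item $P$ and $Q$ are symmetrically additive over $K$ with the same $u$.
\item $P$ and $Q$ are symmetrically multiplicative over $K$ with the same $u$.
\end{enumerate}
\end{theorem}

Both values of $r$ exceed the exponent $5/4$ in~\cite[Theorem 1.3]{JRT}. For the particular pair $x+y$ and $xy$, better bounds are known; see~\cite{JS}.

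Here is the strategy for $P=x+y^2$ and a set $A$ of $n$ positive reals with $|P(A,A)|=Ln$. There are three steps. First, a pair of consecutive elements $a<b$ is determined by $b-a$ and $b^2-a^2$. So one of these differences, say the first, typically repeats at most $n^{1/2}$ times. Let $Z$ be the set of elements at which a typical difference starts. The Katz--Koester inclusion~\cite{KK} shows that most sums $a^2+z$, with $a\in A$ and $z\in Z$, lie in a set $T$ of size $O(L^2|Z|)$. Second, the smallness of $P(A,A)$ forces many repeated differences among pairs that are $O(L)$ places apart in $A$. Third, we bound the number of such repetitions by counting incidences between the curves
\[
\{(t^2+z,\ (t+\delta)^2+z):t\in\RR\}
\]
and the pairs of nearby points of $T$. This bound is strongest when $Z$ is small, which is what the first step provides.

Arguments with consecutive elements or nearest neighbours go back to Solymosi~\cite{Sol} and to Ruzsa, Shakan, Solymosi, and Szemer\'edi~\cite{RSSS}. They were combined with incidence bounds of Elekes--Szab\'o type by Solymosi and Zahl~\cite{SZ} and by Roche-Newton and Wong~\cite{RNW}. The new point here is the use of the small set of shifts from the first step in the incidence problem of the third.

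Section~\ref{sec:annuli} develops a substitute for consecutive elements in $\CC$. Section~\ref{sec:inc} proves the incidence bound, and Section~\ref{sec:main} carries out the three steps. The theorems are deduced in Section~\ref{sec:proofs}. We do not reach the natural target $4/3$; see Remark~\ref{rem:end}.

\subsection*{Notation and conventions}
We fix $d\geq1$ and $\eps>0$. All given polynomials and rational functions have degree at most $d$. We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ depending only on $d$. In Sections~\ref{sec:main} and~\ref{sec:proofs}, $X\lesssim Y$ means $X\leq C(d,\eps)\,n^{C'\eps}Y$ with $C'$ absolute, where $n$ is the size of the set under study.

\section{Preliminaries on annuli and close pairs}\label{sec:annuli}

An {\bf annulus} is a set
\[
R=R(c,r_1,r_2)=\{w\in\CC:r_1\leq|w-c|\leq r_2\},
\]
where $0\leq r_1\leq r_2$ and $r_2>0$; discs are included. For $\lambda\geq1$, put $\lambda R=R(c,r_1/\lambda,\lambda r_2)$. A family of annuli $(R_i)$ is {\bf separated} if no point lies in more than $d$ of the sets $10R_i$. Similarities of $\CC$ preserve separated families.

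We use the following theorem of Grigor'yan, Netrusov, and Yau~\cite[Theorem 1.1]{GNY}.

\begin{fact}\label{fact:GNY}
Let $(X,\varrho)$ be a metric space with precompact balls, in which every ball can be covered by $N$ balls of half the radius. Let $\nu$ be a non-atomic Radon measure with $0<\nu(X)<\infty$. For every integer $k\geq1$ there are $k$ sets $\{x:r_i\leq\varrho(x,x_i)<r_i'\}$, each of measure at least $c_0\nu(X)/k$, such that the sets $\{x:r_i/2\leq\varrho(x,x_i)<2r_i'\}$ are pairwise disjoint. Here $c_0>0$ depends only on $N$.
\end{fact}

The next lemma replaces the division of a real set into blocks of consecutive elements.

\begin{lemma}\label{lem:clusters}
There is $c_1=c_1(d)>0$ with the following property. Let $\mathcal G$ be a set of at most four nonconstant rational functions, let $A\subseteq\CC$ be finite, and let $1\leq m\leq c_1|A|$ be an integer. Then there are $q\geq c_1|A|/m$ pairwise disjoint $m$-element sets $A_1,\ldots,A_q\subseteq A$ and, for each $g\in\mathcal G$, a separated family of annuli $R_1^g,\ldots,R_q^g$ with $g(A_i)\subseteq R_i^g$.
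\end{lemma}

We call the sets $A_i$ {\bf clusters}.

\begin{proof}
Let $\lambda\geq100$ be large in terms of $d$, and let $\rho$ be less than a tenth of the least distance between two points of $A$. Let $\nu$ be the sum of the uniform probability measures on the discs of radius $\rho$ about the points of $A$. Apply Fact~\ref{fact:GNY} to the metric $|w-w'|^\beta$, where $2^{1/\beta}=4\lambda$, with $k=\lfloor c_0|A|/(m+1)\rfloor$. This gives $k$ annuli, each meeting at least $m+1$ of the discs, whose enlargements by the factor $2\lambda$ are disjoint.

At most one point of $A$ is within $4\rho$ of the centre of such an annulus. Any other point whose disc meets the annulus lies in its enlargement by the factor $2$. So we obtain annuli $R_1,\ldots,R_k$, each containing an $m$-element set $A_i\subseteq A$, with the $\lambda R_i$ disjoint. Discard the $O(1)$ indices for which $\lambda R_i$ contains a zero or pole of $g'$ for some $g\in\mathcal G$. If $c_1$ is small, at least $c_1|A|/m$ indices remain.

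Fix $g\in\mathcal G$ and a remaining annulus $R$. After a translation, $R=R(0,r_1,r_2)$. Each zero or pole $\zeta$ of $g'$ satisfies $|\zeta|<r_1/\lambda$ or $|\zeta|>\lambda r_2$. Writing $t-\zeta$ as $t(1-\zeta/t)$ or $-\zeta(1-t/\zeta)$ accordingly, we get
\[
g'(t)=\kappa t^{e-1}(1+O(1/\lambda))\quad\text{on }100R,
\]
with $\kappa\neq0$ and an integer $e=O(1)$. Here $e=1$ if $r_1=0$. Also $e\neq0$, because the integral of $g'$ around a circle vanishes.

By Cauchy's theorem, $g$ has the same mean value $g_0$ on all circles about $0$ in $100R$. On each such circle, $g(t)-\kappa t^e/e$ has mean $g_0$ and derivative $O(|\kappa||t|^{e-1}/\lambda)$. Thus, for large $\lambda$ and with $\mu=|\kappa/e|$,
\[
\tfrac12\mu|t|^e\leq|g(t)-g_0|\leq2\mu|t|^e\quad\text{on }100R.
\]
Let $\sigma_1\leq\sigma_2$ be the numbers $\mu r_1^e$ and $\mu r_2^e$ in increasing order. Then $g(R)$ lies in $R^g=R(g_0,\sigma_1/2,2\sigma_2)$. The connected set $10R^g$ meets $g(100R)$ and misses the image of the boundary of $100R$. As $g$ is an open map, $10R^g\subseteq g(100R)$. Finally, the sets $100R_i$ are disjoint and every point has at most $d$ preimages under $g$. So the family $(R_i^g)$ is separated.
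\end{proof}

For finite $T\subseteq\CC$ and $M>0$, let $\cN(T,M)$ be the set of ordered pairs of distinct points of $T$ that lie in a common annulus $R$ with $|T\cap10R|\leq M$. These are our {\bf close pairs}.

\begin{lemma}\label{lem:close}
We have $|\cN(T,M)|\leq6M|T|$.
\end{lemma}

\begin{proof}
Fix $s\in T$. Let $F$ be the set of $t\in T\setminus\{s\}$ for which there is a centre $c_t$ such that $r_t=|t-c_t|$ is at most $\rho_t=|s-c_t|$ and
\[
|T\cap10R(c_t,r_t,\rho_t)|\leq M.
\]
Every close pair arises in this way in one of its two orders, so it suffices to show that $|F|\leq3M$. Let $H_t$ be the open disc of radius $r_t/10$ about $c_t$.

Choose $t_0\in F$ with $\rho_{t_0}=\rho$ maximal. All of $F$ lies within $2\rho$ of $s$, and so within $3\rho$ of $c_{t_0}$. Hence all but at most $M$ points of $F$ lie in $F'=F\cap H_{t_0}$.

For $t\in F'$ we have $2\rho_t\geq|s-t|\geq9\rho/10$. Since $F'$ has diameter at most $\rho/5$, it lies within $2\rho_t$ of $c_t$. So $H_t$ contains all but at most $M$ points of $F'$. Suppose that $|F'|>2M$. Then any two of the discs $H_t$ with $t\in F'$ meet. Choose $t_1\in F'$ with $r_{t_1}$ minimal. For each $t\in F'$, the disc $H_{t_1}$ lies within $3r_t/10$ of $c_t$, and so does not contain $t$. Thus $H_{t_1}$ misses $F'$, a contradiction.
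\end{proof}

\begin{lemma}\label{lem:meet}
If $(R_i)_{i\leq q}$ and $(R'_j)_{j\leq q}$ are separated families, then $R_i\cap R_j'\neq\emptyset$ for only $O(q)$ pairs $(i,j)$.
\end{lemma}

\begin{proof}
Let $R_i$ have centre $c$ and outer radius $\rho$. Suppose that $R'_j$ meets $R_i$ and has centre $c'$ and outer radius at least $\rho$. Move a common point radially away from $c'$, by a distance of at most $\rho$, to reach $w\in R_j'$ with $|w-c'|\geq\rho$. The disc of radius $\rho/2$ about $w$ lies in $10R'_j$ and within $3\rho$ of $c$. Comparing areas, there are at most $36d$ such $j$ for each $i$. The other pairs are counted by exchanging the two families.
\end{proof}

\section{An incidence bound for pairs}\label{sec:inc}

A {\bf coordinate} is a nonconstant polynomial $u\in\CC[t]$ together with a group $G_u$, which is either $(\CC,+)$ or $(\CC\setminus\{0\},\cdot)$. In both cases we write the group operations as $\oplus$ and $\ominus$. Each map $w\mapsto w\oplus z$ with $z\in G_u$ is a similarity of $\CC$. Put $\dot u=u'$ in the additive case and $\dot u=u'/u$ in the multiplicative case. For two coordinates $u$ and $v$, put
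\[
\theta=\frac{\dot v}{\dot u},\qquad\psi=\frac{\theta'}{\theta\,\dot v}.
\]
The ordered pair $(u,v)$ is {\bf independent} if $\theta$ is nonconstant, and {\bf curved} if $\psi$ is nonconstant. Curved pairs are independent. Note that
\begin{equation}\label{eq:psi}
\theta'/\theta=\psi\dot v\quad\text{and}\quad(1/\theta)'=-\psi\dot u.
\end{equation}

Nonconstant polynomials with proportional logarithmic derivatives have proportional vectors of root multiplicities. Hence any collection of such polynomials consists of constant multiples of powers of one polynomial. We call such polynomials {\bf power-related}.

\begin{lemma}\label{lem:classify}
Let $u$ and $v$ be coordinates.
\begin{enumerate}[{\rm (i)}]
\item If $(u,v)$ is not independent, then $G_u=G_v$. In the additive case $v$ is an affine function of $u$, and in the multiplicative case $u$ and $v$ are power-related.
\item If $(u,v)$ is independent but not curved, then $G_u$ is additive, $G_v$ is multiplicative, and $u+e$ and $v$ are power-related for some $e\in\CC$.
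\end{enumerate}
\end{lemma}

\begin{proof}
The function $\dot u$ is a nonzero polynomial in the additive case, and vanishes at infinity in the multiplicative case. This gives (i). In (ii), $\psi$ is a nonzero constant. The first identity in~\eqref{eq:psi} shows that $\dot v$ vanishes at infinity, so $G_v$ is multiplicative. The second shows that $\dot u$ has no nonzero residues, so $G_u$ is additive. Integrating it gives $1/\theta=-\psi\cdot(u+e)$, that is, $u'/(u+e)=-\psi v'/v$.
\end{proof}

The following is the case of two degrees of freedom of a theorem of Sheffer, Szab\'o, and Zahl~\cite[Theorem 1.3]{SSZ}.

\begin{fact}\label{fact:SSZ}
Let $\cP\subseteq\CC^2$ be finite, and let $\mathcal C$ be a finite set of algebraic curves of degree at most $D$. Suppose that any two points of $\cP$ lie on at most $s$ common curves, and that any two curves share at most $s$ points of $\cP$. Then the number of incidences is at most
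\[
C(D,s,\eps)\big(|\cP|^{2/3+\eps}|\mathcal C|^{2/3}+|\cP|+|\mathcal C|\big).
\]
\end{fact}

Write $D_u(a,b)=u(b)\ominus u(a)$, and define $D_v$ in the same way.

\begin{proposition}\label{prop:inc}
Let $(u,v)$ be independent. There is a curve $W\subseteq\CC^2$ of degree $O(1)$, containing the diagonal, such that $D_u$ and $D_v$ are defined off $W$ and the following hold.
\begin{enumerate}[{\rm (i)}]
\item The map $(D_u,D_v)$ is $O(1)$-to-one off $W$.
\item Suppose that $(u,v)$ is curved, and let $\Delta\subseteq G_u$, $Z\subseteq G_v$, and $\cP\subseteq G_v^2$ be finite. The number of triples $(a,b,z)$ with
\[
(a,b)\notin W,\quad D_u(a,b)\in\Delta,\quad z\in Z,\quad(v(a)\oplus z,v(b)\oplus z)\in\cP
\]
is at most $C(d,\eps)\big(|\cP|^{2/3+\eps}(|\Delta||Z|)^{2/3}+|\cP|+|\Delta||Z|\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Differentials of functions with values in the multiplicative group are taken logarithmically, so that $dD_u=\dot u(b)\,db-\dot u(a)\,da$ in both cases. Let $W_0$ be the union of the lines $a=t$ and $b=t$, where $t$ runs over the zeros of $uvu'v'$, the curve $\theta(a)=\theta(b)$, and, if $(u,v)$ is curved, the curve $\psi(a)=\psi(b)$. By~\eqref{eq:psi}, the maps
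\begin{equation}\label{eq:maps}
(D_u,D_v),\qquad\Big(D_v,\frac{\theta(b)}{\theta(a)}\Big),\qquad\Big(D_u,\frac1{\theta(b)}-\frac1{\theta(a)}\Big)
\end{equation}
have Jacobians $\theta(a)-\theta(b)$, $\psi(a)-\psi(b)$, and $\psi(a)-\psi(b)$ respectively, up to factors that are finite and nonzero off $W_0$. By B\'ezout's theorem, the first map is $O(1)$-to-one off $W_0$, and so are the other two if $(u,v)$ is curved. This proves (i) for any $W\supseteq W_0$.

Now suppose that $(u,v)$ is curved. For $\delta\in G_u$, let $\Lambda_u(\delta)\subseteq\CC^2$ be the curve $u(b)=u(a)\oplus\delta$. Define $\Lambda_v(\eta)$ for $\eta\in G_v$ likewise. Call $\delta$ or $\eta$ \emph{exceptional} if its curve has a component contained in $W_0$. Also call $\eta$ exceptional if $\eta=D_v(a,b)$ for some $a,b$ with $u(a)=u(b)=0$. There are $O(1)$ exceptional values, and we let $W$ be the union of $W_0$ and their curves. We may then assume that $\Delta$ has no exceptional element, and that $s'\ominus s$ is not exceptional for any $(s,s')\in\cP$.

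For a label $\ell=(\delta,z)\in G_u\times G_v$, let $C_\ell$ be the image of $\Lambda_u(\delta)$ under the polynomial map $(a,b)\mapsto(v(a)\oplus z,v(b)\oplus z)$. This map is finite, so $C_\ell$ is an algebraic curve of degree $O(1)$. For $p=(s,s')\in\cP$, the labels $\ell$ with $p\in C_\ell$ are the values of the map
\[
(a,b)\mapsto(D_u(a,b),\ s\ominus v(a))
\]
at the points of $\Lambda_v(s'\ominus s)$ where it is defined. Here we use that $s'\ominus s$ is not exceptional. Let $C_p^*$ be the Zariski closure of this set of labels. It is also a curve of degree $O(1)$.

\begin{claim}
An irreducible curve $\Gamma$ is a component of $C_\ell$ for only $O(1)$ labels $\ell\in\Delta\times Z$, and a component of $C_p^*$ for only $O(1)$ points $p\in\cP$.
\end{claim}

For each label $\ell=(\delta,z)$ in question, some component of $\Lambda_u(\delta)$ maps onto $\Gamma$, and this component is not contained in $W_0$. So we can choose a smooth point $(s,s')$ of $\Gamma$ which, for every such $\ell$, is the image of a point $(a,b)\notin W_0$ on that component. Along $\Lambda_u(\delta)$ we have $\dot u(a)\,da=\dot u(b)\,db$. Hence the slope of $\Gamma$ at $(s,s')$ is $\theta(b)/\theta(a)$. Also $D_v(a,b)=s'\ominus s$. The second map in~\eqref{eq:maps} therefore leaves $O(1)$ possibilities for $(a,b)$, and $(a,b)$ determines $\ell$.

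For the second assertion, choose a smooth point $(\delta,z)$ of $\Gamma$ in the same way. Along $\Lambda_v(s'\ominus s)$ we have $\dot v(a)\,da=\dot v(b)\,db=-dz$. Hence the slope of $\Gamma$ at this point is $d\delta/dz=1/\theta(a)-1/\theta(b)$. Also $D_u(a,b)=\delta$. The third map in~\eqref{eq:maps} leaves $O(1)$ possibilities for $(a,b)$, and $p=(v(a)\oplus z,v(b)\oplus z)$. This proves the claim.

We finish with a colouring argument, as in~\cite{RSZ}. By the claim, we can partition $\Delta\times Z$ into $O(1)$ classes so that curves $C_\ell$ from the same class share no component. We can partition $\cP$ in the same way with respect to the curves $C_p^*$. By B\'ezout's theorem in the two planes, Fact~\ref{fact:SSZ} applies to each class of points and each class of curves. Every triple in (ii) gives an incidence, and every incidence comes from at most $d^2$ triples.
\end{proof}

\section{The main estimate}\label{sec:main}

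Throughout this section, $u,u^*,v,v^*$ are coordinates with $G_{u^*}=G_u$ and $G_{v^*}=G_v$. We let $A$ be a set of $n$ complex numbers on which each of the four is injective and takes values in its group. We assume that the sets
\[
S_u=u(A)\oplus u^*(A)\quad\text{and}\quad S_v=v(A)\oplus v^*(A)
\]
have at most $Ln$ elements each, that $1\leq L\leq n^{0.33}$, and that $n$ is large in terms of $d$ and $\eps$. We will use the fact that a curve of degree $O(1)$ contains $O(n)$ points of $A\times A$.

Let $g\in\{u,v\}$ and $B\subseteq A$. A pair $(Z,T)$ of nonempty finite subsets of $G_g$ is a {\bf shift pair} for $g$ on $B$ if, for each $a\in B$, at least three quarters of the elements $z\in Z$ satisfy $g(a)\oplus z\in T$. For example, $(g^*(A),S_g)$ is a shift pair, which we call trivial. Our first step finds much smaller ones.

\begin{proposition}\label{prop:shifts}
Suppose that $(u^*,v^*)$ is independent. Then there are $B\subseteq A$ with $|B|\geq n/2$, and shift pairs $(Z_g,T_g)$ for $g$ on $B$, where $g\in\{u,v\}$, such that
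\[
|T_g|\ll L^2|Z_g|,\qquad|Z_u||Z_v|\ll n,\qquad|Z_g|\ll L^2.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:clusters} to $A$ and $\{u^*,v^*\}$, with $m$ a large constant depending on $d$. Put $M=400dLn/q$, so that $M\ll L$. Call $(i,a)$ \emph{crowded} for $g$ if
\[
\big|S_g\cap10\big(R_i^{g^*}\oplus g(a)\big)\big|>M.
\]
By separation, for each $a\in A$ at most $q/400$ indices $i$ give a crowded pair. So at least half of the clusters have the following property: for both choices of $g$, the pair $(i,a)$ is crowded for at most $n/100$ elements $a$. Keep only these clusters.

Let $W$ be the curve given by Proposition~\ref{prop:inc} for $(u^*,v^*)$. Let $\Pi$ be the set of ordered pairs that lie in a common cluster and not on $W$. Then $qm^2/2-O(n)\leq|\Pi|\leq mn$. So $n\leq|\Pi|\ll n$ if $m$ is large enough. For $\delta\in G_g$, put
\begin{align*}
Z_g(\delta)&=\{g^*(b):(b,b')\in\Pi,\ D_{g^*}(b,b')=\delta\},\\
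T_g(\delta)&=\{s:(s,s\oplus\delta)\in\cN(S_g,M)\}.
\end{align*}
By injectivity, $|Z_g(\delta)|$ is the number of pairs in $\Pi$ with $D_{g^*}=\delta$. By Lemma~\ref{lem:close}, $\sum_\delta|T_g(\delta)|\ll L^2n$.

Choose $(b,b')\in\Pi$ uniformly at random, and let $\delta_g=D_{g^*}(b,b')$. Then
\[
\mathbb E\,\frac{|T_g(\delta_g)|}{|Z_g(\delta_g)|}\leq\frac1{|\Pi|}\sum_\delta|T_g(\delta)|\ll L^2.
\]
By Proposition~\ref{prop:inc}(i), each value of $(\delta_u,\delta_v)$ comes from $O(1)$ pairs, so
\[
\mathbb E\,|Z_u(\delta_u)||Z_v(\delta_v)|\ll\frac1{|\Pi|}\sum_\delta|Z_u(\delta)|\sum_\eta|Z_v(\eta)|=|\Pi|\ll n.
\]
By Markov's inequality, we can fix $(b,b')$ so that the sets $Z_g=Z_g(\delta_g)$ and $T_g=T_g(\delta_g)$ satisfy $|T_g|\ll L^2|Z_g|$ for both $g$, and also $|Z_u||Z_v|\ll n$.

Let $z\in Z_g$ come from a pair in the cluster $A_i$, and suppose that $(i,a)$ is not crowded for $g$. Then $g(a)\oplus z$ and $g(a)\oplus z\oplus\delta_g$ are distinct points of $S_g$ in the annulus $R_i^{g^*}\oplus g(a)$. Hence $g(a)\oplus z\in T_g$. So each $z\in Z_g$ fails for at most $n/100$ elements $a$. It follows that at most $n/25$ elements $a$ fail for more than a quarter of $Z_g$. Removing these elements for both $g$ gives $B$.

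The same observation gives $|T_g|\geq99n/100$, so $|Z_g|\gg n/L^2$ for both $g$. With $|Z_u||Z_v|\ll n$, this gives the last bound.
\end{proof}

The next proposition contains the second and third steps.

\begin{proposition}\label{prop:main}
Suppose that $(u^*,v^*)$ is independent, and take $B$ and the shift pairs from Proposition~\ref{prop:shifts}. Let $w\in\{u,v\}$, suppose that $(u,v)$ and $(u^*,w)$ are curved, and put $N=|Z_v||Z_w|$. Then at least one of the following holds:
\[
n^{10}\lesssim L^{22}N^3,\qquad n^{15}\lesssim L^{37}N^3,\qquad n^8\lesssim L^{22}N.
\]
In particular, $L\gtrsim n^{5/17}$, and $L\gtrsim n^{7/22}$ if $N\ll n$.
\end{proposition}

\begin{proof}
Write $(f_1,g_1)=(u,v)$ and $(f_2,g_2)=(u^*,w)$. Let $W_1$ and $W_2$ be the curves given by Proposition~\ref{prop:inc} for these pairs. Apply Lemma~\ref{lem:clusters} to $B$ and $\{\ominus u,u^*,v,w\}$, with $m=\lceil CL\rceil$. Here $C$ is a large constant, to be chosen in terms of $d$.

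Each of $g_1,g_2$ has two shift pairs on $B$: the trivial one, and the one from Proposition~\ref{prop:shifts}. Let $(Z,T)$ be one of these four, belonging to $g$. By separation,
\[
\sum_i|T\cap10(R_i^g\oplus z)|\leq d|T|\quad\text{for every }z\in Z.
\]
So for all but $q/20$ indices $i$, the average of the $i$th summand over $z\in Z$ is at most $20d|T|/q$. Keep only the clusters for which this holds for all four shift pairs. At least $4q/5$ clusters remain.

For such a cluster, the summand is at most $80d|T|/q$ for at least three quarters of the $z\in Z$. Combine this with the definition of a shift pair. For any distinct $a,b$ in a common cluster, at least a quarter of the $z\in Z$ satisfy
\begin{equation}\label{eq:lift}
(g(a)\oplus z,g(b)\oplus z)\in\cP,\quad\text{where }\cP=\cN(T,80d|T|/q).
\end{equation}

We now find many repeated differences. Suppose that $s\in u(A_i)\oplus u^*(A_j)$. Then the annuli $R_i^{\ominus u}\oplus s$ and $R_j^{u^*}$ meet. By Lemma~\ref{lem:meet}, each $s\in S_u$ arises from $O(q)$ pairs $(i,j)$. Therefore
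\[
\sum_{i,j}|u(A_i)\oplus u^*(A_j)|\ll qLn\leq Ln^2/m.
\]
The clusters contain $\gg n$ points in total. By the Cauchy--Schwarz inequality, there are $\gg mn^2/L\geq Cn^2$ solutions of
\[
u(a)\oplus u^*(b)=u(a')\oplus u^*(b')
\]
with $a,a'$ in a common cluster and $b,b'$ in a common cluster. The implied constant does not depend on $C$. By injectivity, only $O(n^2)$ solutions have $(a,a')\in W_1$ or $(b',b)\in W_2$. Fix $C$ so that at least $n^2$ solutions remain.

For $j=1,2$, let $r_j(\delta)$ be the number of ordered pairs in a common cluster, not on $W_j$, at which $D_{f_j}=\delta$. We have shown that $\sum_\delta r_1(\delta)r_2(\delta)\geq n^2$. Also $r_j(\delta)\leq n$ and $\sum_\delta r_j(\delta)\leq mn\ll Ln$. By dyadic pigeonholing, there are a set $\Delta$, of size $D$ say, and numbers $\rho_1,\rho_2\geq1$ such that $\rho_j\leq r_j<2\rho_j$ on $\Delta$ and
\begin{equation}\label{eq:level}
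D\rho_1\rho_2\gg\frac{n^2}{\log^2n},\qquad D\rho_j\ll Ln,\qquad\rho_j\leq n.
\end{equation}
It follows that
\begin{equation}\label{eq:cons}
D\lesssim L^2,\qquad\rho_j\gg\frac n{L\log^2n},\qquad D\rho_j\gg\frac n{\log^2n}.
\end{equation}

Next we count incidences. Let $(Z,T)$ be one of the two shift pairs for $g_j$, and let $\cP$ be as in~\eqref{eq:lift}. Since $q\gg n/L$, Lemma~\ref{lem:close} gives $|\cP|\ll L|T|^2/n$. By~\eqref{eq:lift} and Proposition~\ref{prop:inc}(ii),
\[
\tfrac14D\rho_j|Z|\leq C(d,\eps)\big(|\cP|^{2/3+\eps}(D|Z|)^{2/3}+|\cP|+D|Z|\big).
\]
The last term is negligible, because $\rho_j$ is large by~\eqref{eq:cons}. So either
\begin{equation}\label{eq:alt}
D\rho_j^3\lesssim\frac{L^2|T|^4}{n^2|Z|}\qquad\text{or}\qquad D\rho_j\leq C(d,\eps)\,\frac{L|T|^2}{n|Z|}.
\end{equation}

For the trivial shift pair, the second alternative bounds $D\rho_j$ by a constant times $L^3\leq n^{0.99}$, contradicting~\eqref{eq:cons}. Hence $D\rho_j^3\lesssim L^6n$ for $j=1,2$. Multiplying these two bounds and using~\eqref{eq:level}, we get $n^6/D\lesssim L^{12}n^2$, that is,
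\begin{equation}\label{eq:Dlow}
D\gtrsim n^4/L^{12}.
\end{equation}

For the other shift pair, put $N_j=|Z_{g_j}|$, so that $N=N_1N_2$ and $|T|\ll L^2N_j$. Then~\eqref{eq:alt} says that each $j$ satisfies
\[
\text{(a)}\quad D\rho_j^3\lesssim L^{10}N_j^3/n^2\qquad\text{or}\qquad\text{(b)}\quad D\rho_j\lesssim L^5N_j/n.
\]
If both indices satisfy (a), then~\eqref{eq:level} and~\eqref{eq:cons} give
\[
\frac{n^6}{L^2}\lesssim\frac{n^6}D\lesssim D^2(\rho_1\rho_2)^3\lesssim\frac{L^{20}N^3}{n^4}.
\]
If one satisfies (a) and the other (b), multiply (a) by the cube of (b). By~\eqref{eq:level} and~\eqref{eq:Dlow},
\[
\frac{n^{10}}{L^{12}}\lesssim Dn^6\lesssim D^4(\rho_1\rho_2)^3\lesssim\frac{L^{25}N^3}{n^5}.
\]
If both satisfy (b), then in the same way
\[
\frac{n^6}{L^{12}}\lesssim Dn^2\lesssim D^2\rho_1\rho_2\lesssim\frac{L^{10}N}{n^2}.
\]
These are the three stated inequalities.

If $N\ll n$, they give $L\gtrsim n^\sigma$ with $\sigma=7/22$, $12/37$, and $7/22$ respectively. In any case $N\ll L^4$ by Proposition~\ref{prop:shifts}, and this gives $\sigma=5/17$, $15/49$, and $4/13$ respectively. The least values in the two lists are $7/22$ and $5/17$.
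\end{proof}

\section{Proofs of Theorems~\ref{thm:one} and~\ref{thm:two}}\label{sec:proofs}

We need the Elekes--R\'onyai theorem in the form recorded in~\cite[Fact 4.1]{JRT}. Its real case is the theorem of~\cite{RSS}.

\begin{fact}\label{fact:ER}
Let $P\in\CC[x,y]\setminus(\CC[x]\cup\CC[y])$ be neither of the form $f(u(x)+v(y))$ nor of the form $f(u(x)v(y))$, with $f,u,v\in\CC[t]$. Then $|P(A,B)|\geq\alpha n^{4/3}$ for all $n$-element sets $A,B\subseteq\CC$, where $\alpha=\alpha(\deg P)>0$.
\end{fact}

In the definition of a symmetrically additive or multiplicative polynomial, we can always take $u$ to be monic, with $u(0)=0$ in the additive case. We then call $u$ {\bf normalized}.

\begin{lemma}\label{lem:descent}
Let $F$ be a subfield of $\CC$. Suppose that $P\in F[x,y]$ is symmetrically additive, or symmetrically multiplicative, over $\CC$ with normalized $u$. Then it has the same form over $F$, with the same $u$.
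\end{lemma}

\begin{proof}
Regard $u$ as an additive or multiplicative coordinate accordingly. Then $P_x/P_y=c\,\dot u(x)/\dot u(y)$, where $c=\gamma/\delta$ or $c=k/l$. Substituting a suitable integer for $y$ shows that a nonzero multiple of $\dot u$ lies in $F(t)$. The leading coefficient of $\dot u$ at infinity is $\deg u$. So $\dot u\in F(t)$, and hence $c\in F$.

In the additive case it follows that $u\in F[t]$, and we can rescale to get $(\gamma,\delta)=(c,1)$. In the multiplicative case, $u$ is the unique monic polynomial solution of the $F$-linear equation $u'=\dot u\,u$, so again $u\in F[t]$. In both cases, the coefficients of $f$ are then the unique solution of a linear system over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
First let $K=\CC$ and $d=\deg P$. By Fact~\ref{fact:ER}, we may assume that $P=f(u(x)\oplus v(y))$ for coordinates $u,v$ with $G_u=G_v$. If $(u,v)$ is not independent, Lemma~\ref{lem:classify}(i) gives (ii) or (iii). Otherwise, Lemma~\ref{lem:classify}(ii) shows that both $(u,v)$ and $(v,u)$ are curved.

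Let $A\subseteq\CC$ be finite. By decreasing $\alpha$, we may assume that $|A|$ is large. Choose $A'\subseteq A$ of size $n\gg|A|$ on which $u$ and $v$ are injective and nonzero. Put $L=d|P(A,A)|/n$, so that
\[
n\leq|u(A')\oplus v(A')|\leq Ln.
\]
If $L>n^{0.33}$, we are done. Otherwise, apply Proposition~\ref{prop:main} to $A'$ with $u^*=v$, $v^*=u$, and $w=u$. Here $N=|Z_v||Z_u|\ll n$, so $L\gtrsim n^{7/22}$. Since $\eps$ is arbitrary, this proves (i).

Now let $K$ be any field of characteristic $0$, and suppose that the inequality in (i) fails for some $A\subseteq K$. The subfield $F$ generated by $A$ and the coefficients of $P$ embeds in $\CC$. By the complex case, $P$ is symmetrically additive or multiplicative over $\CC$. By Lemma~\ref{lem:descent}, the same is true over $F$, and so over $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:descent}, we may assume that $K=\CC$. Let $d=\max\{\deg P,\deg Q\}$. By Theorem~\ref{thm:one}, we may also assume that each of $P$ and $Q$ is symmetrically additive or multiplicative. Thus
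\[
P=f(u(x)\oplus u^*(y))\quad\text{and}\quad Q=g(v(x)\oplus v^*(y)),
\]
where $\dot u^*/\dot u$ and $\dot v^*/\dot v$ are constant. If $(u,v)$ is not independent, then by Lemma~\ref{lem:classify}(i) the four coordinates are all affine functions of one polynomial, or are all power-related. This gives (ii) or (iii).

So suppose that $(u,v)$ is independent. Then $(u^*,v^*)$ is independent as well. Multiplying $\theta$ by a constant does not change $\psi$. Hence $(u^*,v)$ is curved whenever $(u,v)$ is, and $(v^*,u)$ is curved whenever $(v,u)$ is. Given a large finite set $A$, pass to a subset of size $n\gg|A|$ on which the four coordinates are injective and nonzero. Put
\[
L=d\max\{|P(A,A)|,|Q(A,A)|\}/n.
\]
As before, we may assume that $L\leq n^{0.33}$. Apply Proposition~\ref{prop:shifts}.

If $P$ and $Q$ do not form a sum-product pair, then both $(u,v)$ and $(v,u)$ are curved by Lemma~\ref{lem:classify}(ii). Exchanging $P$ and $Q$ if necessary, we have $|Z_v|\ll n^{1/2}$. Proposition~\ref{prop:main} with $w=v$ then gives $L\gtrsim n^{7/22}$.

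If they do form a sum-product pair, Lemma~\ref{lem:classify}(ii) still shows that at least one of $(u,v)$ and $(v,u)$ is curved. We may assume it is $(u,v)$. Proposition~\ref{prop:main} with $w=v$ then gives $L\gtrsim n^{5/17}$.
\end{proof}

\begin{remark}\label{rem:end}
One would like Theorem~\ref{thm:one} to hold with exponent $4/3$, matching Fact~\ref{fact:ER}. We fall short of this by $1/66$. The numerical inequalities in the proof of Proposition~\ref{prop:main} are consistent with
\[
L=n^{7/22},\qquad N_1=N_2=n^{1/2},\qquad D=L^2,\qquad\rho_1=\rho_2=n/L,
\]
so an improvement needs a further input.

The argument has two other limits. It does not cover arbitrary convex functions, because Proposition~\ref{prop:inc}(ii) uses algebraic structure. It also does not improve the asymmetric result~\cite[Theorem 1.2]{JRT} on $P(A,B)$ and $Q(A,B)$ in general, because the pair of coordinates on $B$ need not be independent.
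\end{remark}

\end{document}
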